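\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\der}{\partial}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\const}{\operatorname{const}}

\begin{document}

\title[Weyl and analytic involutions]
{Weyl involution, Bethe eigenfunctions,\\ and theta-polynomials: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZB operators, Bethe ansatz, theta-polynomials, Wronskian, Weyl involution}
\subjclass[2020]{82B23 (17B80, 33E05)}

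\begin{abstract}
The Bethe eigenfunctions of the $\slt$ KZB operators with values in
$(\C^2)^{\otimes 2m}[0]$ are labeled by ordered pairs of theta-polynomials with
prescribed Wronskian. D.\,Thompson and A.\,Varchenko proved, by asymptotic
analysis and analytic continuation, that the Weyl involution transposes the
pair. We give a short self-contained proof that treats one pair at a time. The
two functions to be compared solve the same first order system, and the indicial
equation of that system at the origin shows that their difference has no poles
and vanishes. We also find that the proportionality constant in the theorem is $1$.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Let $V=(\C^2)^{\otimes 2m}$ be a tensor product of two-dimensional
$\slt$-modules, $V[0]$ its zero weight subspace, and $z_1,\dots,z_{2m}$ distinct
points of the elliptic curve $\C/(\Z+\tau\Z)$. The KZB operators of G.\,Felder
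and C.\,Wieczerkowski \cite{FW} act on $V[0]$-valued functions of one variable
$\la$. As shown in \cite{TV}, they generate the dynamical elliptic Bethe algebra
coming from \cite{RST}. By \cite{FV}, a solution $(\mu,t)=(\mu,t_1,\dots,t_m)$ of
the Bethe ansatz equations gives an eigenfunction $\Psi(\la,\mu,t)$ of these
operators.

There are two ways to obtain a second eigenfunction from $\Psi(\la,\mu,t)$. One
is to apply the nontrivial element $w$ of the Weyl group. The other is to solve
the Wronskian equation
\[
\Wr\Big(e^{\pi i\mu x}\prod_{j=1}^m\theta(x-t_j),\
e^{-\pi i\mu x}\prod_{j=1}^m\theta(x-s_j)\Big)
=\const\prod_{a=1}^{2m}\theta(x-z_a)
\]
for $s=(s_1,\dots,s_m)$ and to form $\Psi(\la,-\mu,s)$. The map
$(\mu,t)\mapsto(-\mu,s)$ is called the {\it analytic involution}. The paper
\cite{TV} by D.\,Thompson and A.\,Varchenko culminates in its Theorem 10.3, which
states that the two results are proportional. Our Theorem \ref{main} gives a new
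proof of this, in the sharper form
\[
w\big(\Psi(\la,\mu,t)\big)=\Psi(\la,-\mu,s).
\]

The proof in \cite{TV} describes the fibers of the elliptic Wronski map for large
$\mu$, expands the Bethe roots, eigenfunctions and eigenvalues in powers of
$\mu^{-1}$, and proves a uniqueness lemma for formal eigenfunctions. It then
reaches arbitrary $\mu$ through the irreducibility of the space of solutions, see
\cite[Sections 11, 12]{TV}. It also relies on the eigenfunction theorem of
\cite{FV}. We know of no other earlier proof of the elliptic statement.

We use none of these ingredients. We keep all parameters fixed and look at the
pole at $\la=0$. The proof has three steps.
\begin{enumerate}
\item[(1)] Both sides solve one first order system in $\la$ and have the same
pole of order $m$ in the leading term. This takes one product formula for theta
functions.
\item[(2)] A meromorphic solution of the system either has a pole of order
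exactly $m$ at $\la=0$ or vanishes there. So the difference of the two sides
vanishes at $\la=0$.
\item[(3)] Each component of the difference is then an entire function with
constant multipliers and a zero. Such a function is identically zero.
\end{enumerate}

\medskip
The trigonometric analog of the theorem is due to E.\,Mukhin and A.\,Varchenko
\cite[Section 5]{MV}. It was extended to a statement on modules over Bethe
algebras in \cite{STV}. For the rational Gaudin model, A.\,Faribault and
D.\,Schuricht \cite{FS} relate the Bethe vectors built on the two opposite vacua
by matching their eigenvalues. Our formula \eqref{kappa} is the elliptic form of
their relation. The system in step (1) is a part of the KZB eigenvalue equations,
so that step is a special case of \cite{FV}; we verify it by the usual
cancellation of the Bethe ansatz. Step (2) is in the spirit of the regularity
theorem for Weyl anti-invariant solutions, \cite[Proposition 3]{FV}. The new point
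is that steps (2) and (3) can replace the whole asymptotic argument.

\medskip
Section \ref{sec prelim} contains two classical lemmas on theta functions. The
theorem is stated in Section \ref{sec bethe} and proved in Section
\ref{sec proof}. Section \ref{sec appl} is a supplement, not needed for that
proof. There we recover the correspondence of \cite{TV} between Bethe
eigenfunctions and ordered pairs of theta-polynomials, and the separation of Weyl
orbits by eigenvalues. We do not revisit the counting theorems of \cite{TV} or its
formulas for the universal and fundamental differential operators.

\section{Preliminaries}
\label{sec prelim}

\subsection{Theta functions}
Fix $\tau$ with $\operatorname{Im}\tau>0$ and put $\Gamma=\Z+\tau\Z$. Let
$\theta(x)$ be the first Jacobi theta function, normalized by $\theta'(0)=1$. It
is odd and entire, its zeros are simple and form the lattice $\Gamma$, and
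\[
\theta(x+1)=-\theta(x),\qquad \theta(x+\tau)=-e^{-\pi i\tau-2\pi ix}\,\theta(x).
\]
A {\it theta-polynomial of degree $k$} is a function
$Ce^{\nu x}\prod_{j=1}^k\theta(x-u_j)$ with $C\ne0$.

\begin{lem}
\label{lem zeros}
Let $F\not\equiv0$ be an entire function such that $F(x+1)=AF(x)$ and
$F(x+\tau)=Be^{-2\pi ikx}F(x)$ for some constants $A,B$ and an integer $k\geq0$.
Then $F$ is a theta-polynomial of degree $k$. In particular, if $k=0$, then
$F=Ce^{\nu x}$ has no zeros.
\end{lem}

\begin{proof}
Integrating $F'/F$ around a period parallelogram, we see that $F$ has $k$ zeros
$u_1,\dots,u_k$ modulo $\Gamma$. The logarithmic derivative of
$F/\prod_j\theta(x-u_j)$ is entire and doubly periodic, hence constant.
\end{proof}

\subsection{Product formula}
Put
\[
\rho(x)=\frac{\theta'(x)}{\theta(x)},\qquad
\si(x,\la)=\frac{\theta(x+\la)}{\theta(x)\theta(\la)},\qquad
r(x,\la)=\frac{\der_\la\si(x,\la)}{\si(x,\la)}.
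\]
The function $\rho$ is odd, and $\si(-x,-\la)=-\si(x,\la)$. For $x\notin\Gamma$,
the poles of $\si(x,\la)$ in $\la$ lie in $\Gamma$, and
\begin{gather}
\label{mult}
\si(x,\la+1)=\si(x,\la),\qquad \si(x,\la+\tau)=e^{-2\pi ix}\si(x,\la),
\\
\label{laur}
\si(x,\la)=\la^{-1}+\rho(x)+O(\la),\qquad \la\to0.
\end{gather}
We abbreviate $\si(x)=\si(x,\la)$ and $r(x)=r(x,\la)$. The next formula is a
well-known degeneration of Fay's identity.

\begin{lem}
If $x,y,x+y\notin\Gamma$, then
\begin{equation}
\label{fay}
\si(x)\si(y)=\big(\rho(x)+\rho(y)-r(x+y)\big)\,\si(x+y).
\end{equation}
\end{lem}

\begin{proof}
The right-hand side is $(\rho(x)+\rho(y)-\der_\la)\,\si(x+y)$. As functions of
$\la$, both sides have multipliers $1$ and $e^{-2\pi i(x+y)}$, and both have
principal part $\la^{-2}+(\rho(x)+\rho(y))\la^{-1}$ at $0$. So their difference is
entire. If it were nonzero, it would be an exponential with these multipliers by
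Lemma \ref{lem zeros}, and this would force $x+y\in\Gamma$.
\end{proof}

\section{Bethe eigenfunctions and two involutions}
\label{sec bethe}

Fix $m\geq1$ and numbers $z_1,\dots,z_{2m}$ distinct modulo $\Gamma$. Put
$h(x)=\prod_{a=1}^{2m}\theta(x-z_a)$. The letter $I$ always denotes an
$m$-element subset of $\{1,\dots,2m\}$, and $\bar I$ is its complement. We write
$I-a$ for $I\setminus\{a\}$ and $I+b$ for $I\cup\{b\}$. A sum over $p:I\to[m]$
runs over all bijections from $I$ to $\{1,\dots,m\}$.

\subsection{Bethe ansatz}
Let $t_1,\dots,t_m$ be distinct modulo $\Gamma$ from each other and from all
$z_a$. The {\it Bethe ansatz equations} for $(\mu,t)$ are
\begin{equation}
\label{BAE}
2\pi i\mu+2\sum_{k\ne j}\rho(t_j-t_k)=\sum_{a=1}^{2m}\rho(t_j-z_a),
\qquad j=1,\dots,m.
\end{equation}
Let $v_1,v_2$ be the standard basis of $\C^2$. Let $v_I\in V[0]$ be the tensor
product with $v_2$ at the positions in $I$ and $v_1$ elsewhere. The {\it Bethe
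eigenfunction} of a solution $(\mu,t)$ is
\begin{equation}
\label{Psi}
\Psi(\la,\mu,t)=e^{\pi i\mu\la}\sum_I\ \sum_{p:I\to[m]}\
\prod_{a\in I}\si(t_{p(a)}-z_a,-\la)\ v_I ,
\end{equation}
as in \cite[Section 10.1]{TV}, where $\la$ is called $\la_{12}$.

\subsection{Weyl involution}
The nontrivial element $w$ of the Weyl group acts on $\C^2$ by $v_1\mapsto v_2$,
$v_2\mapsto-v_1$. Hence $wv_I=(-1)^mv_{\bar I}$. On $V[0]$-valued functions it
acts by $w(\psi)(\la)=w\,\psi(-\la)$.

\subsection{Analytic involution}
Write $\Wr(f,g)=fg'-f'g$, and let
\begin{equation}
\label{fg}
f(x)=e^{\pi i\mu x}\prod_{j=1}^m\theta(x-t_j),\qquad
g(x)=e^{-\pi i\mu x}\prod_{j=1}^m\theta(x-s_j).
\end{equation}

\begin{defn}
The pair $(f,g)$ is admissible if $\Wr(f,g)$ is a nonzero constant multiple of
$h$, and neither $f$ nor $g$ has a common zero with $h$.
\end{defn}

If $(f,g)$ is admissible, then so is $(g,f)$. By Lemma \ref{lem wr} below, both
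$(\mu,t)$ and $(-\mu,s)$ solve \eqref{BAE}. The {\it analytic involution}
interchanges these two solutions.

\begin{thm}
\label{main}
For every admissible pair \eqref{fg} we have
\[
w\big(\Psi(\la,\mu,t)\big)=\Psi(\la,-\mu,s).
\]
\end{thm}

\begin{rem}
Theorem 10.3 of \cite{TV} asserts this equality up to a constant factor, for
solutions in a set $\operatorname{Sol}_m$. By definition, this set consists of the
solutions with $\mu\notin\Z$ for which there is $s$ such that
\[
\Wr\Big(\prod_j\theta(x-t_j),\ e^{-2\pi i\mu x}\prod_j\theta(x-s_j)\Big)
=\const\, e^{-2\pi i\mu x}h(x)
\]
and neither argument has a common zero with the Wronskian, see
\cite[Sections 8.3, 9.2, 9.4]{TV}. Multiplying both arguments by $e^{\pi i\mu x}$
gives an admissible pair. Thus Theorem \ref{main} covers all of
$\operatorname{Sol}_m$, and it allows $\mu\in\Z$ as well.
\end{rem}

\section{Proof of Theorem \ref{main}}
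\label{sec proof}

Introduce the functions of $\la$
\[
P_I=\sum_{p:I\to[m]}\ \prod_{c\in I}\si(t_{p(c)}-z_c),\qquad
Q_I=\sum_{p:\bar I\to[m]}\ \prod_{b\in\bar I}\si(z_b-s_{p(b)}).
\]
Formula \eqref{Psi} and the identity $\si(x,-\la)=-\si(-x,\la)$ give
\[
w\big(\Psi(\la,\mu,t)\big)=(-1)^me^{-\pi i\mu\la}\sum_IP_I\,v_{\bar I},\qquad
\Psi(\la,-\mu,s)=(-1)^me^{-\pi i\mu\la}\sum_IQ_I\,v_{\bar I}.
\]
So we must prove that $P_I=Q_I$ for all $I$.

\subsection{Wronskian equation}

\begin{lem}
\label{lem wr}
Let $(f,g)$ be admissible. Then $(\mu,t)$ and $(-\mu,s)$ solve \eqref{BAE}, and
\begin{gather}
\label{kappa}
\kappa_a:=\sum_j\rho(z_a-s_j)=2\pi i\mu+\sum_j\rho(z_a-t_j),\qquad a=1,\dots,2m,
\\
\label{abel}
\sum_jt_j+\sum_js_j-\sum_az_a\in\Z.
\end{gather}
\end{lem}

\begin{proof}
Let $W=\Wr(f,g)$. At $x=t_j$ we have $W=-f'g\ne0$ and $W'=-f''g$. So the zeros of
$f$ are simple, and
\begin{equation}
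\label{BAE2}
f''(t_j)/f'(t_j)=h'(t_j)/h(t_j).
\end{equation}
Since $\theta''(0)=0$, this is equation \eqref{BAE}. The same argument applies to
$g$. Next, $W/(fg)=g'/g-f'/f$ vanishes at $z_a$, which is \eqref{kappa}. This
function is also $\tau$-periodic, while $h/(fg)$ is multiplied by
$e^{2\pi i(\sum z_a-\sum t_j-\sum s_j)}$ under $x\mapsto x+\tau$. This gives
\eqref{abel}.
\end{proof}

\subsection{First order system}
Consider the following equations on a collection $X=(X_I)$ of functions of $\la$,
one equation for each $I$ and each $a\in I$:
\begin{equation}
\label{sys}
\Big(\der_\la-\kappa_a+\sum_{b\in\bar I}\rho(z_a-z_b)\Big)X_I
+\sum_{b\in\bar I}\si(z_b-z_a)\,X_{I-a+b}=0.
\end{equation}

\begin{lem}
\label{lem sys}
Both $Q=(Q_I)$ and $P=(P_I)$ solve \eqref{sys}.
\end{lem}

\begin{proof}
The terms of $Q_{I-a+b}$ are obtained from those of $Q_I$ by replacing $z_b$ with
$z_a$. By \eqref{fay},
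\[
\si(z_b-z_a)\,\si(z_a-s_{p(b)})
=\big(\rho(z_a-s_{p(b)})-\rho(z_a-z_b)-r(z_b-s_{p(b)})\big)\,\si(z_b-s_{p(b)}).
\]
Multiply by the remaining factors, and sum over $b\in\bar I$ and over $p$. The
terms with $r$ add up to $-\der_\la Q_I$, so
\[
\sum_{b\in\bar I}\si(z_b-z_a)\,Q_{I-a+b}
=\Big(\kappa_a-\sum_{b\in\bar I}\rho(z_a-z_b)-\der_\la\Big)Q_I.
\]
This is \eqref{sys} for $Q$.

Now consider $P$. For $p:I\to[m]$ and $c\in I$ write $u_c=t_{p(c)}$ and
$r_c=r(u_c-z_c)$, and let $T_p=\prod_{c\in I}\si(u_c-z_c)$. Then
$P_I=\sum_pT_p$ and $\der_\la T_p=T_p\sum_{c\in I}r_c$. The terms of $P_{I-a+b}$
are obtained from the $T_p$ by replacing $z_a$ with $z_b$. By \eqref{fay},
\[
\si(u_a-z_b)\,\si(z_b-z_a)=\big(\rho(u_a-z_b)-\rho(z_a-z_b)-r_a\big)\,\si(u_a-z_a).
\]
Hence the left-hand side of \eqref{sys} for $X=P$ equals $\sum_pT_pR_p$, where
\[
R_p=\sum_{c\in I}(r_c-r_a)-\kappa_a+\sum_{b\in\bar I}\rho(u_a-z_b).
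\]
Formula \eqref{kappa} and the Bethe ansatz equation at the root $u_a$ say that
\begin{align*}
-\kappa_a&=-2\pi i\mu+\sum_{c\in I}\rho(u_c-z_a),\\
\sum_{b\in\bar I}\rho(u_a-z_b)
&=2\pi i\mu+2\sum_{c\in I-a}\rho(u_a-u_c)-\sum_{c\in I}\rho(u_a-z_c).
\end{align*}
After substitution the terms with $c=a$ cancel, and
\[
R_p=\sum_{c\in I-a}\Big[\big(\rho(u_a-u_c)+\rho(u_c-z_a)-r_a\big)
-\big(\rho(u_c-u_a)+\rho(u_a-z_c)-r_c\big)\Big].
\]
By \eqref{fay} again, the product of $T_p$ and the $c$-th summand is
\[
\Big[\si(u_a-u_c)\si(u_c-z_a)\si(u_c-z_c)-\si(u_c-u_a)\si(u_a-z_a)\si(u_a-z_c)\Big]
\prod_{d\in I-a-c}\!\!\si(u_d-z_d).
\]
This changes sign when $p(a)$ and $p(c)$ are interchanged, so its sum over $p$ is
zero.
\end{proof}

\subsection{Indicial equation}

\begin{lem}
\label{lem ind}
Let $X\ne0$ be a solution of \eqref{sys} meromorphic at $\la=0$. Write
$X_I=\gamma_I\la^{-k}+O(\la^{-k+1})$ with $k\in\Z$ and not all $\gamma_I$ zero.
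Then $k=m$ or $k=-1$.
\end{lem}

\begin{proof}
By \eqref{laur}, the coefficient of $\la^{-k-1}$ in \eqref{sys} gives
$k\gamma_I=\sum_{b\in\bar I}\gamma_{I-a+b}$. Add $\gamma_I$ to both sides and put
$J=I-a$. We get
\begin{equation}
\label{ind}
(k+1)\,\gamma_{J+a}=\sum_{b\notin J}\gamma_{J+b}
\end{equation}
for every $(m-1)$-element subset $J$ and every $a\notin J$. The right-hand side
does not depend on $a$. So if $k\ne-1$, then $\gamma_I$ does not change when one
element of $I$ is replaced by another. Hence all $\gamma_I$ are equal and nonzero.
The sum in \eqref{ind} has $m+1$ terms, so $k=m$.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{lem sys}, the difference $X=P-Q$ solves \eqref{sys}. By
\eqref{laur}, both $P_I$ and $Q_I$ equal $m!\,\la^{-m}+O(\la^{-m+1})$. So $X$ does
not have a pole of order $m$ at $\la=0$. By Lemma \ref{lem ind}, every $X_I$ is
holomorphic at $\la=0$ and vanishes there.

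The functions $P_I$ and $Q_I$ are $1$-periodic, with poles only in $\Gamma$. By
\eqref{mult}, the shift $\la\mapsto\la+\tau$ multiplies them by
\[
e^{-2\pi i(\sum_jt_j-\sum_{c\in I}z_c)}\qquad\text{and}\qquad
e^{-2\pi i(\sum_{b\in\bar I}z_b-\sum_js_j)},
\]
respectively. These numbers are equal by \eqref{abel}. Thus $X_I$ has constant
multipliers. Being holomorphic at $0$, it is entire, and it has a zero. By Lemma
\ref{lem zeros}, $X_I\equiv0$. This proves Theorem \ref{main}. \qed

\section{Bethe eigenfunctions and pairs of theta-polynomials}
\label{sec appl}

\subsection{Solutions and pairs}
Call two solutions of \eqref{BAE} {\it equivalent} if they differ by a permutation
of the $t_j$ and by substitutions $(\mu,t_j)\mapsto(\mu-2l,\,t_j+k+l\tau)$ with
$k,l\in\Z$. This happens exactly when their functions $f$ in \eqref{fg} are
proportional. The substitutions do not change \eqref{Psi}, because
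$\si(x+k+l\tau,-\la)=e^{2\pi il\la}\si(x,-\la)$. So we may write $\Psi_f$ for
$\Psi(\la,\mu,t)$. This function is nonzero, since it has a pole at $\la=0$.

The next lemma is a case of a theorem of L.\,Borisov, E.\,Mukhin and
A.\,Varchenko, see \cite[Theorem 8.4]{TV}. We shorten the proof given there.

\begin{lem}
\label{lem g}
If $(\mu,t)$ solves \eqref{BAE} and $\mu\notin\Z$, then there is a unique
theta-polynomial $g$ of degree $m$ with $\Wr(f,g)=h$.
\end{lem}

\begin{proof}
By \eqref{BAE2}, the function $h/f^2$ has no residues. It has constant multipliers
$A=e^{-2\pi i\mu}\ne1$ and $B$. For any primitive $M$ of $h/f^2$, the difference
$M(x+1)-AM(x)$ is constant, and it is zero for exactly one primitive. For that
primitive, the constant $M(x+\tau)-BM(x)$ is multiplied by $A$ under
$x\mapsto x+1$, so it is zero too. The function $g=fM$ is entire and
$\Wr(f,g)=h$. By Lemma \ref{lem zeros} it is a theta-polynomial of degree $m$. For
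any other solution $\tilde g$, the ratio $\tilde g/f$ is a primitive of $h/f^2$
with a constant multiplier under $x\mapsto x+1$. That multiplier must be $A$, so
$\tilde g=g$.
\end{proof}

\subsection{Separation by eigenvalues}
Let $e_{jk}$ be the matrix units and $\alpha=e_{11}-e_{22}$. For $a=1,\dots,2m$,
the KZB operator $H_a$ is
\[
-\alpha^{(a)}\der_\la+\sum_{b\ne a}\Big[\tfrac12\rho(z_a-z_b)\alpha^{(a)}\alpha^{(b)}
+\si(z_a-z_b,-\la)e_{12}^{(a)}e_{21}^{(b)}+\si(z_a-z_b,\la)e_{21}^{(a)}e_{12}^{(b)}\Big].
\]
The theorem of \cite{FV}, in the form \cite[Theorem 10.1]{TV}, says that every
solution of \eqref{BAE} satisfies
\begin{equation}
\label{eig}
H_a\Psi_f=\Big(\frac12\sum_{b\ne a}\rho(z_a-z_b)-\frac{f'(z_a)}{f(z_a)}\Big)\Psi_f .
\end{equation}
System \eqref{sys} for $X=P$ consists of the components $v_I$, $I\ni a$, of
\eqref{eig}, with $\la$ replaced by $-\la$.

\begin{thm}
\label{thm sep}
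Let $f,\tilde f$ correspond to solutions $(\mu,t)$, $(\tilde\mu,\tilde t)$ of
\eqref{BAE}. Assume that $\Psi_f$ and $\Psi_{\tilde f}$ have the same eigenvalues
for $H_1,\dots,H_{2m}$. Then either the solutions are equivalent, or their classes
are related by the analytic involution and $\Psi_{\tilde f}=w(\Psi_f)$.
\end{thm}

\begin{proof}
Let $W=\Wr(f,\tilde f)$. If $W\equiv0$, the solutions are equivalent. Otherwise
$W$ is a theta-polynomial of degree $2m$ by Lemma \ref{lem zeros}, since
$W/(f\tilde f)$ is doubly periodic. By \eqref{eig}, $W$ vanishes at every $z_a$, so
$W=Ce^{\nu x}h$. At $x=t_1$ we have $W'/W=f''/f'=h'/h$, hence $\nu=0$. Comparing
the multipliers of $W$ and $h$ under $x\mapsto x+1$ gives $\mu+\tilde\mu\in2\Z$.
Passing to an equivalent solution, we may take $\tilde\mu=-\mu$. Then
$(f,\tilde f)$ is admissible and Theorem \ref{main} applies.
\end{proof}

The operators $H_a$ belong to the dynamical elliptic Bethe algebra by
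\cite[Theorem 4.9]{TV}, so Theorem \ref{thm sep} implies \cite[Theorem 10.4]{TV}.

\begin{cor}[cf.\ {\cite[Theorems 9.7, 10.2, 10.4]{TV}}]
The following sets are in bijection:
\begin{enumerate}
\item[(i)] equivalence classes of solutions of \eqref{BAE} with $\mu\notin\Z$;
\item[(ii)] ordered pairs $(f,g)$ of theta-polynomials of degree $m$, up to
$(f,g)\sim(Cf,C^{-1}g)$, such that $\Wr(f,g)=h$, the functions $f$ and $h$ have no
common zeros, and $f(x+1)/f(x)\ne\pm1$;
\item[(iii)] Bethe eigenfunctions with $\mu\notin\Z$, up to proportionality.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem g} maps (i) to (ii). The inverse map is given by the derivation of
\eqref{BAE2}, which does not use the condition on the zeros of $g$. The map
$f\mapsto\Psi_f$ from (i) to (iii) is onto by definition. Suppose $\Psi_f$ and
$\Psi_{\tilde f}$ are proportional and the solutions are not equivalent. Then
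$\Psi_{\tilde f}=w(\Psi_f)$ by Theorem \ref{thm sep}. But the shift
$\la\mapsto\la+1$ multiplies $\Psi_f$ by $e^{\pi i\mu}$ and $w(\Psi_f)$ by
$e^{-\pi i\mu}$, and these numbers differ for $\mu\notin\Z$.
\end{proof}

\begin{thebibliography}{RST}

\bibitem[FS]{FS}
A.\,Faribault, D.\,Schuricht,
{\it On the determinant representations of Gaudin models' scalar products and form
factors}, J. Phys. A {\bf 45} (2012), 485202; arXiv:1207.2352.

\bibitem[FV]{FV}
G.\,Felder, A.\,Varchenko,
{\it Integral representation of solutions of the elliptic
Knizhnik--Zamolodchikov--Bernard equations}, Int. Math. Res. Notices (1995), no.~5,
221--233; arXiv:hep-th/9502165.

\bibitem[FW]{FW}
G.\,Felder, C.\,Wieczerkowski,
{\it Conformal blocks on elliptic curves and the Knizhnik--Zamolodchikov--Bernard
equations}, Comm. Math. Phys. {\bf 176} (1996), 133--161; arXiv:hep-th/9411004.

\bibitem[MV]{MV}
E.\,Mukhin, A.\,Varchenko,
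{\it Quasi-polynomials and the Bethe Ansatz}, Geom. Topol. Monogr. {\bf 13} (2008),
385--420; arXiv:math/0604048.

\bibitem[RST]{RST}
V.\,Rubtsov, A.\,Silantyev, D.\,Talalaev,
{\it Manin matrices, quantum elliptic commutative families and characteristic
polynomial of elliptic Gaudin model}, SIGMA {\bf 5} (2009), 110.

\bibitem[STV]{STV}
A.\,Slinkin, D.\,Thompson, A.\,Varchenko,
{\it Dynamical $\slt$ Bethe algebra and functions on pairs of quasi-polynomials},
Russian Math. Surveys {\bf 76} (2021), no.~4, 653--684; arXiv:2007.09504.

\bibitem[TV]{TV}
D.\,Thompson, A.\,Varchenko,
{\it Dynamical elliptic Bethe algebra, KZB eigenfunctions, and theta-polynomials},
arXiv:1810.09001.

\end{thebibliography}

\end{document}
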